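\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\past}{\mathsf{P}}
\DeclareMathOperator{\Emp}{Emp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A Rokhlin--Sinai theorem for sofic groups]
{Lower Bounds on Sofic Entropy and a Rokhlin--Sinai Theorem for Sofic Groups}
\author{Claude}
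\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-alphabet process over a sofic group with trivial tail has completely positive sofic
entropy, along every sofic approximation for which its entropy is not $-\infty$. For a process with an
arbitrary tail, under the same proviso, the outer Pinsker algebra is contained in the tail and the entropy
is at least the conditional entropy of one coordinate given all others. No Gibbs, Markov or algebraic
structure is assumed. We also obtain a two-sided Kieffer--Pinsker estimate and show that tail-trivial
processes contribute additively to the entropy of direct products. Over a free group, every non-trivial
factor of a tail-trivial process has a non-trivial Bernoulli factor.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

For a stationary finite-alphabet process $(x_k)_{k\in\ZZ}$ with law $\mu$, the entropy is the conditional
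entropy of $x_0$ given the past, and the theorem of Rokhlin and Sinai \cite{RS61} identifies the Pinsker
algebra $\Pi(\mu)$ with the remote past. In particular,
\begin{equation}\label{classical}
h(\mu)\geq H_\mu(x_0\mid x_{\ZZ\setminus\{0\}}) \qquad\text{and}\qquad \Pi(\mu)\subset\cT \pmod\mu ,
\end{equation}
where the tail $\cT$ consists of the events that are unaffected by changing finitely many coordinates.
Thus a process with trivial tail has completely positive entropy, meaning that all of its non-trivial
factors have positive entropy. This implication also holds over amenable groups, since a trivial tail
implies uniform mixing, see \cite[Th.~4.2]{DGRS}.

Neither relation in \eqref{classical} refers to the order of $\ZZ$, so both make sense over any group
with an entropy theory. The problem we address is whether they hold for the sofic entropy $h_\Sigma$ of
Bowen \cite{Bow10} and Kerr and Li \cite{KL11}. Our setting is a countably infinite group $G$ with a sofic
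approximation $\Sigma$, a finite set $A$, and a shift-invariant probability measure $\mu$ on $A^G$ such that
\begin{equation}\label{standing}
h_\Sigma(\mu)\neq-\infty .
\end{equation}
Sofic entropy is the exponential growth rate of the number of microstates, that is, colourings of the
finite approximations of $G$ whose local statistics are close to $\mu$. Condition \eqref{standing} says
only that microstates exist, and it is necessary for any lower bound. To our knowledge both relations in
\eqref{classical}, and the implication from a trivial tail to completely positive entropy, have remained
open in this setting, even for free groups. We refer to \cite{Bow20} for a survey of entropy beyond
amenable groups.

Completely positive sofic entropy was proved by Kerr \cite{Kerr14} for Bernoulli shifts, and hence for
their factors. Austin and Burton \cite{AB19} proved it for processes that come with a uniformly
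model-mixing sequence of measures on the finite approximations, and constructed such sequences for
processes coinduced from $K$-processes. Hayes \cite{Hay21} treated classes of algebraic actions, and Liu
\cite{Liu26} recently treated Poisson actions of locally compact groups. Formulae for $h_\Sigma$ in terms
of conditional entropies are known for Gibbs measures under uniqueness, monotonicity or spatial mixing
conditions \cite{Alp17,AP18,Bri21}, and for determinantal measures \cite{Mes20}. In each of these cases the
process has a description by a local rule, a Hamiltonian or an operator, which can be copied onto the
finite approximations.

A general process has no such description. The conditional law of $x_e$ given the other coordinates is
only measurable, and may depend on arbitrarily distant sites. If a microstate is accurate up to radius $R$,
one can resample it at sites much further than $R$ apart, but the entropy obtained in this way vanishes as
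$R\to\infty$. Over amenable groups the difficulty is avoided by tiling, which is not available in general.

Lower bounds expressed through $\mu$ alone bear on several questions.
\begin{enumerate}
\item[(i)]
\emph{Dependence on the approximation:} Sofic entropy is at most the conditional entropy of one coordinate
given a random past \cite{Alp17,AP18,Sew16}. Whenever a lower bound meets this one, the value of
$h_\Sigma(\mu)$ is the same for all $\Sigma$ satisfying \eqref{standing}.

\item[(ii)]
\emph{Direct products:} Sofic entropy is not additive in general. Austin \cite{Aus16} introduced a smaller
invariant $h^{\rm dq}_\Sigma$ which controls additivity, and raised the question of how far the two can
differ \cite[Sect.~10]{Aus16}.

\item[(iii)]
\emph{Bernoulli factors:} By a theorem of Seward \cite{Sew20}, a free ergodic action with positive sofic
entropy factors onto a non-trivial Bernoulli shift.
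\end{enumerate}

Our results are the following.
\begin{enumerate}
\item
Theorem \ref{T-RS} proves the second relation in \eqref{classical} for every $G$, $\Sigma$ and $\mu$
satisfying \eqref{standing}, in the stronger form involving the outer Pinsker algebra. In particular, a
trivial tail implies completely positive sofic entropy.

\item
The main step is Theorem \ref{T-model}. It turns the existence of microstates into the existence of random
microstates of maximal entropy in which a block, given \emph{all} remaining coordinates, has asymptotically
the same conditional entropy as under $\mu$. The proof is a maximum principle on the space of invariant
measures.

\item
Corollary \ref{C-KP} complements the random-past upper bound by a lower bound of the same form, which
contains the first relation in \eqref{classical}. It yields an entropy formula for processes that need not
be Gibbs or determinantal (Corollary \ref{C-formula} and Example \ref{E-SR}).

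\item
For tail-trivial processes we prove $h^{\rm dq}_\Sigma=h_\Sigma$, and thus additivity (Theorem
\ref{T-add}). Over free groups we obtain statements on Rokhlin entropy and Bernoulli factors which need no
assumption like \eqref{standing} (Theorem \ref{T-free}).
\end{enumerate}

Section 2 contains the definitions and two lemmas on random microstates. In Section 3 we study a resampling
operation, prove the main theorems, and derive the entropy bounds. Section 4 deals with direct products and
free groups.

\section{\textbf{Sofic entropy and random microstates}}

The group $G$, with identity $e$, acts on $A^G$ by $(gx)_h=x_{hg}$. We denote by $\cM$ the weak$^*$ compact
set of invariant Borel probability measures, by $x_E$ and $\mu_E$ the restriction and the marginal on
$E\subset G$, and by $\|\cdot\|$ the total variation distance. We write $F\Subset G$ for finite subsets. An
\emph{observable} is a Borel map from $A^G$ to a finite set. It is \emph{local} if it depends on finitely
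many coordinates. Shannon entropy and mutual information are denoted by $H$ and $I$.

The tail is $\cT=\bigcap_{F\Subset G}\sigma(x_{G\setminus F})$. By reverse martingale convergence, every
observable $\phi$ satisfies
\begin{equation}\label{tail}
H_\mu(\phi\mid x_{G\setminus F})\uparrow H_\mu(\phi\mid\cT)\quad\text{as } F\uparrow G .
\end{equation}
For $F\Subset G$ put
\[
D_F(\mu)=H_\mu(x_F\mid x_{G\setminus F})=\inf_{W\Subset G}H_\mu(x_F\mid x_{W\setminus F}).
\]
As an infimum of continuous functions, $D_F$ is upper semicontinuous on $\cM$. For $F=\{e\}$ it is the
erasure entropy of \cite{VW08}.

A sofic approximation $\Sigma$ is a sequence of maps $\sigma_n:G\to\Sym(V_n)$, with $V_n$ finite and
$|V_n|\to\infty$, with the following property. Writing $gv$ for $\sigma_n(g)v$, for fixed $g,h\in G$ and all
but $o(|V_n|)$ vertices $v$ we have $g(hv)=(gh)v$, and also $gv\neq hv$ if $g\neq h$. We may assume that
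$ev=v$ for all $v$. For $S\subset V_n$ let $FS=\{fv: f\in F,\,v\in S\}$, and let $Fv=F\{v\}$. Since each
$\sigma_n(g)$ is a permutation,
\begin{equation}\label{overlap}
|\{v'\in V_n:\ Wv'\cap Fv\neq\emptyset\}|\leq |F||W|,\qquad v\in V_n,\quad F,W\Subset G.
\end{equation}
For $\mathbf a\in A^{V_n}$ define $\pi_v\mathbf a=(\mathbf a_{gv})_{g\in G}\in A^G$ and
$\Emp(\mathbf a)=|V_n|^{-1}\sum_v\delta_{\pi_v\mathbf a}$. With
$\Omega_n(\cO)=\{\mathbf a:\Emp(\mathbf a)\in\cO\}$, the sofic entropy is
\[
h_\Sigma(\mu)=\inf_{\cO\ni\mu}\ \limsup_{n\to\infty}\frac{\log|\Omega_n(\cO)|}{|V_n|}
\in\{-\infty\}\cup[0,\log|A|],
\]
where $\cO$ runs over the open neighbourhoods of $\mu$ among all probability measures on $A^G$. It is upper
semicontinuous on $\cM$ by its definition.

For an observable $\phi:A^G\to C$, let $\mu^\phi$ be the law of $(x_g,\phi(gx))_{g\in G}$ on $(A\times C)^G$,
and put
\begin{equation}\label{outer}
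h_\Sigma(\phi:\mu)=\inf_{\cO\ni\mu^\phi}\ \limsup_{n\to\infty}\frac{1}{|V_n|}
\log\big|\{\mathbf c\in C^{V_n}:\ (\mathbf a,\mathbf c)\in\Omega_n(\cO)\text{ for some }\mathbf a\}\big| .
\end{equation}
This is the outer sofic entropy, or entropy in the presence of $\mu$, of the factor generated by $\phi$. It
bounds from below the sofic entropy of every factor of $(A^G,\mu)$ with respect to which $\phi$ is
measurable, see \cite{Kerr13,Hay21}. The outer Pinsker algebra $\Pi_\Sigma(\mu)$ is generated by the
observables with $h_\Sigma(\phi:\mu)\leq0$. It therefore contains every factor of zero sofic entropy.

A \emph{model} of $\lambda\in\cM$ is a sequence of random elements $X^n\in A^{V_n}$ such that
$\Emp(X^n)\to\lambda$ in probability. We call it \emph{maximal} if $H(X^n)/|V_n|\to h_\Sigma(\lambda)$. A
model remains a model if it is altered on $o(|V_n|)$ vertices. We will use that for a random $Y\in C^{V_n}$
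and a set $\mathcal Y$ containing $Y$ with probability at least $1-\delta$,
\begin{equation}\label{count}
H(Y)\leq\log2+\log|\mathcal Y|+\delta|V_n|\log|C| .
\end{equation}
The next lemma collects standard facts; compare \cite{Aus16}.

\begin{lemma}\label{L-basic}
The following hold.
\begin{enumerate}
\item[(i)]
Every model of $\lambda$ satisfies $\limsup_n H(X^n)/|V_n|\leq h_\Sigma(\lambda)$.
\item[(ii)]
Let $\kappa(\cdot\mid x)$ be a probability measure on a finite set, depending on finitely many coordinates
of $x$. Given a model $(X^n)$ of $\lambda$, draw $Y^n_v$ from $\kappa(\cdot\mid\pi_vX^n)$, conditionally
independently over $v$. Then $(X^n,Y^n)$ is a model of the law of $(x,y)$, where $x$ has law $\lambda$ and
the $y_g$ are conditionally independent with laws $\kappa(\cdot\mid gx)$.
\item[(iii)]
If $\mu$ satisfies \eqref{standing}, then $\Sigma$ has a subsequence $\Sigma'$ with
$h_{\Sigma'}(\mu)=h_\Sigma(\mu)$, along which every $\lambda\in\cM$ with $h_{\Sigma'}(\lambda)\neq-\infty$
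has a maximal model.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{count} with $\mathcal Y=\Omega_n(\cO)$.

\smallskip
(ii) Given $X^n$, the frequency in $(X^n,Y^n)$ of a pattern on $W\Subset G$ is an average of $|V_n|$
indicators. By \eqref{overlap} each is independent of all but $|W|^2$ of them, so the conditional variance
tends to zero. The conditional mean is $\int f\,d\Emp(X^n)+o(1)$, where $f(x)$ is the conditional probability
given $x$ that $(x,y)_W$ is the pattern. Since $f$ is local, this converges in probability to
$\int f\,d\lambda$.

\smallskip
(iii) Take a decreasing neighbourhood base $(\cO_j)$ at $\mu$ and $n_1<n_2<\cdots$ with
$|V_{n_j}|^{-1}\log|\Omega_{n_j}(\cO_j)|\geq h_\Sigma(\mu)-1/j$. Every subsequence of $(n_j)$ gives $\mu$ the
entropy $h_\Sigma(\mu)$. Choose one along which $|V_n|^{-1}\log|\Omega_n(\cU)|$ converges in
$[-\infty,\log|A|]$ for each $\cU$ in a countable base of the topology. Given $\lambda$, take basic sets
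$\cU_j\ni\lambda$ with diameters tending to zero, and let $X^n$ be uniform on $\Omega_n(\cU_{j(n)})$, where
$j(n)\to\infty$ slowly enough. Together with (i) this gives a maximal model.
\end{proof}

For a model $(X^n)$, a set $F\Subset G$ and local observables $\psi,\chi$, define
\[
\cH^F_n(\psi\mid\chi)=\frac1{|V_n|}\sum_{v\in V_n}
H\big(\psi(\pi_vX^n)\ \big|\ \chi(\pi_vX^n),\,X^n_{V_n\setminus Fv}\big),
\]
and write $\cH^F_n(\psi)$ if $\chi$ is constant. In particular, $\cH_n^F(x_F)$ is the average of
$H(X^n_{Fv}\mid X^n_{V_n\setminus Fv})$. The conditioning involves the whole of $V_n\setminus Fv$, so local
statistics control these quantities from one side only.

\begin{lemma}\label{L-transfer}
Let $(X^n)$ be a model of $\mu\in\cM$, and let $F\Subset G$.
\begin{enumerate}
\item[(i)]
For all local $\psi,\chi$ we have $\limsup_n\cH_n^F(\psi\mid\chi)\leq H_\mu(\psi\mid\chi,x_{G\setminus F})$.
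\item[(ii)]
If $\liminf_n\cH_n^F(x_F)\geq D_F(\mu)$, then $\cH_n^E(\psi)\to H_\mu(\psi\mid x_{G\setminus E})$ for every
$E\subset F$ and every local $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi^n=\pi_vX^n$ with $v$ uniform in $V_n$ and independent of $X^n$. The law of $\xi^n$ converges to
$\mu$. Fix $W\Subset G$. For all but $o(|V_n|)$ vertices, $(W\setminus F)v$ is disjoint from $Fv$. Dropping
the other coordinates and the vertex $v$ from the conditioning, we get
\[
\cH_n^F(\psi\mid\chi)\leq H\big(\psi(\xi^n)\mid\chi(\xi^n),\xi^n_{W\setminus F}\big)+o(1)
=H_\mu(\psi\mid\chi,x_{W\setminus F})+o(1).
\]
Now let $W\uparrow G$.

\smallskip
(ii) By the chain rule,
\[
\cH_n^F(x_F)\leq\cH_n^F(\psi)+\cH_n^F(x_F\mid\psi),\qquad
D_F(\mu)=H_\mu(\psi\mid x_{G\setminus F})+H_\mu(x_F\mid\psi,x_{G\setminus F}).
\]
By (i) and the assumption, each term of the first sum converges to the corresponding term of the second.
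This proves the claim for $E=F$. For $E\subset F$, the choice $\psi=x_{F\setminus E}$ gives
\[
\cH_n^E(x_E)=\cH_n^F(x_F\mid x_{F\setminus E})+o(1)\to D_E(\mu).
\]
So $E$ satisfies the assumption as well, and the first part applies to it.
\end{proof}

\section{\textbf{Lower bounds on sofic entropy}}

\subsection{Resampling sparse blocks}

Fix a non-empty set $F\Subset G$, a letter $a_0\in A$ and a measure $\lambda\in\cM$. Put
\[
L=|F|\log|A|,\qquad N=F^{-1}F .
\]
The blocks $Fg$ and $Fg'$ intersect if and only if $g'\in Ng$.

Let $x$ have law $\lambda$. For $p\in(0,1)$ let $S\subset G$ be independent of $x$ and contain each element
independently with probability $p$. Let $z$ be obtained from $x$ by writing $a_0$ on $FS$, and put
$\zeta=(\Ind_S,z)$. This is an invariant finite-alphabet process, which carries the same information as
$(S,x_{G\setminus FS})$. Let $\kappa(\cdot\mid\zeta)$ be a Borel version of the conditional law of $x_F$
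given $\zeta$. Given $\zeta$, draw $w^g\in A^F$ from $\kappa(\cdot\mid g\zeta)$, independently over $g\in G$,
and define
\begin{equation}\label{rule}
y_h=\begin{cases}
w^g_f&\text{if there is exactly one pair $(f,g)\in F\times S$ with $fg=h$},\\
z_h&\text{otherwise}.
\end{cases}
\end{equation}
The law of $y$ belongs to $\cM$, and we denote it by $T_p\lambda$.

For $g\in S$ let $B_g=Fg\setminus F(S\setminus\{g\})$ be the part of the block $Fg$ covered by no other
chosen block. By invariance, for almost every fixed $S$ the construction has the following description. We
keep $x$ outside $FS$. Given $x_{G\setminus FS}$, the variables $y_{B_g}$, $g\in S$, are independent, and
each has the conditional law of $x_{B_g}$. Sites covered more than once receive $a_0$.

For a deterministic set $S\subset G$ put
\[
u(S)=H_\lambda\big(x_F\mid x_{G\setminus(F\cup FS)}\big)\in[0,L].
\]
This is an increasing Borel function of $S$, and it does not depend on whether $e\in S$. For the random set
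$S$ define
\[
\gamma(p)=\ex\,u(S),\qquad J(p)=\ex\sum_{g\in S}\big(u(S)-u(S\setminus\{g\})\big)\in[0,\infty].
\]
The function $\gamma$ is non-decreasing, with $\gamma(0)=D_F(\lambda)$.

For a model $(X^n)$ of $\lambda$ we use the corresponding objects on $V_n$. Let $S_n\subset V_n$ be
independent of $X^n$ and contain each vertex independently with probability $p$. Let $Z^n$ be obtained from
$X^n$ by writing $a_0$ on $FS_n$, and put
\[
u_{n,v}(S)=H\big(X^n_{Fv}\mid X^n_{V_n\setminus(Fv\cup FS)}\big),\qquad
\Gamma(p)=\liminf_{n\to\infty}\frac1{|V_n|}\sum_{v\in V_n}\ex\,u_{n,v}(S_n).
\]
The function $\Gamma$ is non-decreasing as well.

\begin{lemma}\label{L-step}
The following hold.
\begin{enumerate}
\item[(i)]
For every $W\Subset G$ we have $\|(T_p\lambda)_W-\lambda_W\|\leq|F|^6|W|^2p^2$.
\item[(ii)]
We have $D_F(T_p\lambda)\geq\gamma(p)-J(p)-L|F|^8p^2$.
\item[(iii)]
We have
\[
\limsup_{p\downarrow0}\frac{D_F(T_p\lambda)-D_F(\lambda)}{p}\geq0 .
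\]
\item[(iv)]
If $(X^n)$ is a maximal model of $\lambda$, then
\[
h_\Sigma(T_p\lambda)\geq h_\Sigma(\lambda)+p\big(D_F(\lambda)-\Gamma(p)\big)-L|F|^2p^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The block $Fg$ meets $W$ if and only if $g\in F^{-1}W$. Outside an event of probability at most
$(|F|^3|W|p)^2$, the set $S$ has at most one point in $NF^{-1}W$. For such $S$, either no chosen block meets
$W$, or exactly one block $Fg$ does and $B_g=Fg$. In both cases $y_W$ has the law of $x_W$.

\medskip
(ii) For fixed $S$ let $\tilde u(S)=H(y_F\mid y_{G\setminus F})$. Conditioning reduces entropy, so
$D_F(T_p\lambda)\geq\ex\,\tilde u(S)$. We show that if $|S\cap N^2|\leq1$, then
\begin{equation}\label{pointwise}
\tilde u(S)\geq u(S)-\sum_{g\in S}\big(u(S)-u(S\setminus\{g\})\big).
\end{equation}
The other sets $S$ have probability at most $|F|^8p^2$. For them the left side of \eqref{pointwise} is
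non-negative and the right side is at most $L$. Hence \eqref{pointwise} implies (ii).

Write $S_0=S\cap N$, $S_1=S\setminus N$ and $Q=F\cup FS_0$. The set $S_0$ has at most one element, and $Q$ is
disjoint from $FS_1$. Put
\[
O=x_{G\setminus(F\cup FS)},\qquad R=x_{F\setminus FS},\qquad M=(y_{B_g})_{g\in S_1},
\]
so that $(O,R)=x_{G\setminus FS}$ and $y_Q=(R,y_{FS_0})$. If $S_0=\{k\}$, then $B_k=Fk$. Therefore $(O,y_Q)$
has the law of $(O,x_Q)$, and
\[
H(y_F\mid O,y_{Q\setminus F})=u(S_1).
\]
Apart from constant letters, $y_{G\setminus F}$ consists of $O$, $y_{Q\setminus F}$ and $M$. Thus
\begin{equation}\label{split}
\tilde u(S)=u(S_1)-I(y_F;M\mid O,y_{Q\setminus F})\geq u(S_1)-I(y_Q;M\mid O)=u(S_1)-I(R;M\mid O),
\end{equation}
where the last equality holds because $y_{FS_0}$ and $M$ are independent given $(O,R)$.

The components of $M$ are also independent given $(O,R)$. For a finite set $K\subset S_1$ and
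$M_K=(y_{B_g})_{g\in K}$, this gives
\[
I(R;M_K\mid O)=H(M_K\mid O)-\sum_{g\in K}H(y_{B_g}\mid O,R)\leq\sum_{g\in K}I(R;y_{B_g}\mid O).
\]
Since $R$ takes finitely many values, martingale convergence allows us to let $K\uparrow S_1$. For
$g\in S_1$ the triple $(O,R,y_{B_g})$ has the law of $(O,R,x_{B_g})$, and so
\[
I(R;y_{B_g}\mid O)=I(R;x_{B_g}\mid O)\leq I(x_F;x_{B_g}\mid O)=u(S)-u(S\setminus\{g\}).
\]
Here we used that removing $g$ from $S$ removes exactly $B_g$ from $F\cup FS$. Finally, as $|S_0|\leq1$,
\[
u(S_1)=u(S)-\sum_{g\in S_0}\big(u(S)-u(S\setminus\{g\})\big).
\]
Inserting these relations in \eqref{split} gives \eqref{pointwise}.

\medskip
(iii) We first record the Margulis--Russo inequality \cite{Rus81} in the form
\begin{equation}\label{russo}
J(p)\leq p\gamma'(p)\quad\text{wherever $\gamma$ is differentiable}.
\end{equation}
Let $K\Subset G$ and $0<t<1-p$. Since $u$ is increasing, $\gamma(p+t)$ is at least the mean of $u$ when the
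density is $p+t$ on $K$ and $p$ elsewhere. This mean is a polynomial in $t$. At $t=0$ its value is
$\gamma(p)$ and its derivative is
\[
\sum_{g\in K}\ex\big[u(S\cup\{g\})-u(S\setminus\{g\})\big]
=\frac1p\,\ex\sum_{g\in S\cap K}\big(u(S)-u(S\setminus\{g\})\big).
\]
Letting $K\uparrow G$ proves \eqref{russo}.

Suppose that (iii) fails. By (ii) and \eqref{russo}, there are $\eta,p_0>0$ such that
\begin{equation}\label{ode}
\gamma'(p)\geq\frac{\gamma(p)-\gamma(0)}{p}+\eta\quad\text{for almost every } p\in(0,p_0).
\end{equation}
We claim that $\gamma(p)-\gamma(0)\geq m\eta p$ on $(0,p_0)$ for every integer $m\geq0$. This is clear for
$m=0$. If it holds for $m$, then \eqref{ode} gives $\gamma'\geq(m+1)\eta$ almost everywhere on $(0,p_0)$.
Since $\gamma$ is non-decreasing, $\gamma(p)-\gamma(0)\geq\int_0^p\gamma'$, and the claim holds for $m+1$.
This contradicts $\gamma\leq L$.

\medskip
(iv) Take finite sets $W_r\uparrow G$ containing $e$. Let $\kappa_r$ be the conditional law of $x_F$ given
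$\zeta_{W_r}$, defined arbitrarily on patterns of probability zero. Let $\lambda_r$ be the law of $y$ when
$\kappa$ is replaced by $\kappa_r$. Since $\kappa_r\to\kappa$ almost surely, $\lambda_r\to T_p\lambda$.

Put $\zeta^n=(\Ind_{S_n},Z^n)$. Given $\zeta^n$, draw $w^v$ from $\kappa_r(\cdot\mid\pi_v\zeta^n)$,
independently over $v\in V_n$. Define $Y^n\in A^{V_n}$ by \eqref{rule}, with $S_n$ and $Z^n$ in place of $S$
and $z$. Outside $o(|V_n|)$ vertices, each step in the construction of $S_n$, $Z^n$, $(w^v)$ and $Y^n$ is of
the type in Lemma \ref{L-basic}(ii). Hence $(\zeta^n)$ is a model of the law of $\zeta$, and $(Y^n)$ is a
model of $\lambda_r$.

Call $v\in S_n$ isolated if $|Fv|=|F|$ and $Fv$ is disjoint from $F(S_n\setminus\{v\})$. The pair
$(S_n,Y^n)$ determines $Z^n$, and it determines $w^v$ for every isolated $v$. Therefore
\[
H(Y^n)\geq H(Y^n\mid S_n)\geq H(Z^n\mid S_n)
+\sum_{v}\ex\Big[\Ind_{\{v\text{ isolated}\}}H\big(\kappa_r(\cdot\mid\pi_v\zeta^n)\big)\Big].
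\]
If $|Fv|=|F|$, then by \eqref{overlap} the probability that $v$ lies in $S_n$ but is not isolated is at most
$|F|^2p^2$. Moreover,
\[
\frac1{|V_n|}\sum_v\ex\Big[\Ind_{\{v\in S_n\}}H\big(\kappa_r(\cdot\mid\pi_v\zeta^n)\big)\Big]
\to\ex\Big[\Ind_{\{e\in S\}}H\big(\kappa_r(\cdot\mid\zeta)\big)\Big].
\]
The event $\{e\in S\}$ is determined by $\zeta_{W_r}$. By concavity of entropy, the limit is at least
$\ex[\Ind_{\{e\in S\}}H(\kappa(\cdot\mid\zeta))]=p\gamma(p)\geq pD_F(\lambda)$. We obtain
\begin{equation}\label{gain}
\frac{H(Y^n)}{|V_n|}\geq\frac{H(Z^n\mid S_n)}{|V_n|}+pD_F(\lambda)-L|F|^2p^2-o(1).
\end{equation}
On the other hand, subadditivity over the erased blocks gives
\begin{equation}\label{loss}
H(X^n)=H(Z^n\mid S_n)+H(X^n\mid Z^n,S_n)\leq H(Z^n\mid S_n)+p\sum_v\ex\,u_{n,v}(S_n),
\end{equation}
because $u_{n,v}(S_n)$ is independent of the event $\{v\in S_n\}$. By \eqref{gain}, \eqref{loss} and Lemma
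\ref{L-basic}(i),
\[
h_\Sigma(\lambda_r)\geq h_\Sigma(\lambda)+p\big(D_F(\lambda)-\Gamma(p)\big)-L|F|^2p^2 .
\]
Letting $r\to\infty$ and using upper semicontinuity of $h_\Sigma$ completes the proof.
\end{proof}

\begin{remark}
Entropy production under heat-bath updates is a classical tool, going back to Holley \cite{Hol71} and used
for Gibbs measures on sofic approximations by Shriver \cite{Shr23}. The function $\gamma$ is an analogue of
the EXIT function of coding theory \cite{MMU08}. Parts (ii) and (iii) take the place of the continuity of
conditional probabilities that is available for Gibbs measures. They allow $\gamma$ to be discontinuous at
zero.
\end{remark}

\subsection{The Pinsker algebra and the tail}

We have two main theorems. The first extends the second relation in \eqref{classical}, and the second
provides the models on which all of our results rest.

\begin{theorem}\label{T-RS}
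Let $\mu\in\cM$ and $h_\Sigma(\mu)\neq-\infty$. If an observable $\phi$ satisfies $H_\mu(\phi\mid\cT)>0$, then
$h_\Sigma(\phi:\mu)>0$. Hence
\[
\Pi_\Sigma(\mu)\subset\cT\pmod\mu ,
\]
and every factor of $(A^G,\mu)$ that is not contained in $\cT$ modulo $\mu$ has positive sofic entropy. In
particular, if $\cT$ is $\mu$-trivial, then $\mu$ has completely positive sofic entropy and completely
positive outer sofic entropy with respect to $\Sigma$.
\end{theorem}

\begin{theorem}\label{T-model}
Let $\mu\in\cM$ and $h_\Sigma(\mu)\neq-\infty$. Along a subsequence of $\Sigma$ there is a model $(X^n)$ of
$\mu$ such that $H(X^n)/|V_n|\to h_\Sigma(\mu)$ and
\begin{equation}\label{spec}
\frac1{|V_n|}\sum_{v\in V_n}H\big(\psi(\pi_vX^n)\mid X^n_{V_n\setminus Fv}\big)
\longrightarrow H_\mu(\psi\mid x_{G\setminus F})
\end{equation}
for every $F\Subset G$ and every local observable $\psi$.
\end{theorem}

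Theorem \ref{T-RS} is deduced from Theorem \ref{T-model}, so we prove them in reverse order.

\begin{proof}[Proof of Theorem \ref{T-model}]
Replace $\Sigma$ by the subsequence from Lemma \ref{L-basic}(iii). In the first two steps $F$ is fixed and
non-empty.

\smallskip\noindent
\emph{Step 1: The maximum principle.} Take finite sets $W_j\uparrow G$ and define
\[
\Phi_j(\lambda)=h_\Sigma(\lambda)+D_F(\lambda)-j\,\|\lambda_{W_j}-\mu_{W_j}\|,\qquad\lambda\in\cM .
\]
This function is upper semicontinuous on a compact set, so it attains its maximum at some $\lambda_j$. We
have
\begin{equation}\label{compare}
\Phi_j(\lambda_j)\geq\Phi_j(\mu)=h_\Sigma(\mu)+D_F(\mu)\geq0 .
\end{equation}
In particular $h_\Sigma(\lambda_j)\neq-\infty$. Also $j\|(\lambda_j)_{W_j}-\mu_{W_j}\|\leq\log|A|+L$, so
$\lambda_j\to\mu$. Both $h_\Sigma$ and $D_F$ are upper semicontinuous, and by \eqref{compare} their sum at
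$\lambda_j$ is at least their sum at $\mu$. It follows that
\begin{equation}\label{both}
h_\Sigma(\lambda_j)\to h_\Sigma(\mu)\qquad\text{and}\qquad D_F(\lambda_j)\to D_F(\mu).
\end{equation}

Fix $j$ and a maximal model $(X^n)$ of $\lambda_j$, and let $\Gamma$ be the associated function. We have
$\Phi_j(T_p\lambda_j)\leq\Phi_j(\lambda_j)$ for every $p\in(0,1)$. By Lemma \ref{L-step}(i) and (iv), this
gives
\[
\Gamma(p)\geq D_F(\lambda_j)+\frac{D_F(T_p\lambda_j)-D_F(\lambda_j)}{p}
-\big(L|F|^2+j|F|^6|W_j|^2\big)p .
\]
By Lemma \ref{L-step}(iii), $\limsup_{p\downarrow0}\Gamma(p)\geq D_F(\lambda_j)$. Since $\Gamma$ is
non-decreasing, we conclude that
\begin{equation}\label{key}
\Gamma(p)\geq D_F(\lambda_j)\quad\text{for all } p\in(0,1).
\end{equation}

\smallskip\noindent
\emph{Step 2: A model for one set $F$.} Keep $j$ and $(X^n)$, and consider the erased sequence $(Z^n)$ with
parameter $p$. It is a model of a measure $\lambda_{j,p}$ with
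$\|(\lambda_{j,p})_W-(\lambda_j)_W\|\leq|F||W|p$ for all $W\Subset G$. By \eqref{loss},
\begin{equation}\label{Zent}
\liminf_{n\to\infty}\frac{H(Z^n)}{|V_n|}\geq h_\Sigma(\lambda_j)-Lp .
\end{equation}
Conditioning on $S_n$ and using \eqref{overlap}, we get
\[
H\big(Z^n_{Fv}\mid Z^n_{V_n\setminus Fv}\big)\geq
\ex\big[\Ind_{\{Fv\cap FS_n=\emptyset\}}u_{n,v}(S_n)\big]\geq\ex\,u_{n,v}(S_n)-L|F|^2p .
\]
Hence, by \eqref{key},
\begin{equation}\label{Zcond}
\liminf_{n\to\infty}\frac1{|V_n|}\sum_vH\big(Z^n_{Fv}\mid Z^n_{V_n\setminus Fv}\big)
\geq D_F(\lambda_j)-L|F|^2p .
\end{equation}
For $j\geq2$ take $p=1/j$ and denote this sequence by $(Z^{n,j})_n$. Note that $\lambda_{j,1/j}\to\mu$. If
$j(n)\to\infty$ slowly enough, then $(Z^{n,j(n)})_n$ is a model of $\mu$. By \eqref{both}, \eqref{Zent} and
\eqref{Zcond}, we can arrange at the same time that it is maximal and satisfies
$\liminf_n\cH_n^F(x_F)\geq D_F(\mu)$.

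\smallskip\noindent
\emph{Step 3: All sets at once.} Take non-empty finite sets $F_k\uparrow G$. By Step 2 and Lemma
\ref{L-transfer}(ii), for each $k$ there is a maximal model of $\mu$ with $\cH_n^E(x_E)\to D_E(\mu)$ for all
of the finitely many $E\subset F_k$. A second diagonal choice gives one maximal model with this property for
all $E\Subset G$. Lemma \ref{L-transfer}(ii) then yields \eqref{spec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-RS}]
We pass to the factor by comparing it with one fixed local observable on a sparse set of vertices, as in
\cite[Sect.~4]{AB19}. Let $(X^n)$ be the model from Theorem \ref{T-model}. Passing to a subsequence cannot
increase \eqref{outer}, so we may work along the subsequence of that theorem.

By \eqref{tail} there is $F\Subset G$ with $c=H_\mu(\phi\mid x_{G\setminus F})>0$. Choose local observables
$\phi_r$ with the same target as $\phi$ and $\mu(\phi_r\neq\phi)\to0$. By Fano's inequality we can fix one of
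them, denoted by $\psi$, such that
\[
H_\mu(\psi\mid x_{G\setminus F})\geq\frac{3c}4\qquad\text{and}\qquad
H_\mu(\psi\mid\phi_r)\leq\frac c4\quad\text{for all large } r .
\]
Let $\psi$ depend only on the coordinates in a non-empty set $W\Subset G$. Put $p=(3|F||W|)^{-1}$, and let
$S_n$ be an independent random subset of $V_n$ of density $p$, as before. Fix a large $r$ and define
\[
Y^n_v=\phi_r(\pi_vX^n),\qquad \widetilde Y^n_v=\psi(\pi_vX^n).
\]
By subadditivity and concavity of conditional entropy,
\begin{equation}\label{upperY}
H(\widetilde Y^n_{S_n}\mid S_n)\leq H(Y^n)+p\sum_vH(\widetilde Y^n_v\mid Y^n_v)
\leq H(Y^n)+p|V_n|\Big(\frac c4+o(1)\Big).
\end{equation}
For a fixed set $S$, the chain rule gives
$H(\widetilde Y^n_S)\geq\sum_{v\in S}H(\widetilde Y^n_v\mid\widetilde Y^n_{S\setminus\{v\}})$. By
\eqref{overlap}, with probability at least $p(1-|F||W|p)=2p/3$ we have both $v\in S_n$ and
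$W(S_n\setminus\{v\})\cap Fv=\emptyset$. On this event $\widetilde Y^n_{S_n\setminus\{v\}}$ is a function of
$X^n_{V_n\setminus Fv}$. Thus \eqref{spec} gives
\begin{equation}\label{lowerY}
H(\widetilde Y^n_{S_n}\mid S_n)\geq\frac{2p}3\,|V_n|\,\cH^F_n(\psi)\geq p|V_n|\Big(\frac c2-o(1)\Big).
\end{equation}
By \eqref{upperY} and \eqref{lowerY}, $\liminf_nH(Y^n)/|V_n|\geq pc/4$. This bound does not depend on $r$.

Let $\cO$ be an open neighbourhood of $\mu^\phi$. For large $r$ it contains $\mu^{\phi_r}$, of which
$(X^n,Y^n)$ is a model by Lemma \ref{L-basic}(ii). So $Y^n$ lies in the set counted in \eqref{outer} with
probability tending to one, and \eqref{count} gives
\[
h_\Sigma(\phi:\mu)\geq\frac{c}{12|F||W|}>0 .
\]
The remaining assertions follow, because a factor that is not contained in $\cT$ modulo $\mu$ carries a
two-valued observable $\phi$ with $H_\mu(\phi\mid\cT)>0$.
\end{proof}

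\begin{remark}
Not every maximal model satisfies \eqref{spec}. The uniform distribution on binary strings of even parity is
a maximal model of the fair Bernoulli shift, yet each of its coordinates is determined by the others. The
erasure in Step 2 removes constraints of this kind.
\end{remark}

\begin{remark}
The inclusion in Theorem \ref{T-RS} can be strict already for $G=\ZZ$. By \cite{OW75}, a Bernoulli shift has
a finite generator whose two-sided tail is the whole $\sigma$-algebra. The theorem applies to every finite
generating partition of an action, so the outer Pinsker algebra lies in the intersection of all their tails.
\end{remark}

\subsection{Consequences for the entropy}

Let $(U_g)_{g\in G}$ be independent and uniform on $[0,1]$, and let $\past=\{g:U_g<U_e\}$ be the random past
of Kieffer \cite{Kie75}. Define
\[
h^+(\mu)=\ex\,H_\mu(x_e\mid x_\past),\qquad
h^-(\mu)=\sup_{e\in F\Subset G}\ex\,H_\mu\big(x_e\mid x_{\past\cup(G\setminus F)}\big).
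\]
The expression under the supremum increases with $F$. Thus $h^-$ differs from $h^+$ only in that the
coordinates at infinity are revealed too. The upper bound below is known \cite{Alp17,AP18,Sew16}, and is
included for comparison.

\begin{corollary}[\textbf{Kieffer--Pinsker estimate}]\label{C-KP}
If $\mu\in\cM$ and $h_\Sigma(\mu)\neq-\infty$, then for every non-empty $F\Subset G$,
\begin{equation}\label{sandwich}
\frac{H_\mu(x_F\mid x_{G\setminus F})}{|F|}\leq h^-(\mu)\leq h_\Sigma(\mu)\leq h^+(\mu).
\end{equation}
In particular, $h_\Sigma(\mu)\geq H_\mu(x_e\mid x_{G\setminus\{e\}})$.
\end{corollary}

\begin{proof}
Take the model from Theorem \ref{T-model}, and order $V_n$ by independent uniform labels $U_v$. The chain
rule gives
\[
H(X^n)=\sum_v\ex\,H\big(X^n_v\mid X^n_{\{v':\,U_{v'}<U_v\}}\big).
\]
Let $e\in F\Subset G$. If $|Fv|=|F|$, then $\{f\in F:U_{fv}<U_v\}$ has the law of $\past\cap F$. Adding all
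coordinates outside $Fv$ to the conditioning, we obtain
\[
\frac{H(X^n)}{|V_n|}\geq\ex\,\cH_n^F(x_e\mid x_{\past\cap F})-o(1).
\]
For each $E\subset F$ we have $\cH_n^F(x_e\mid x_E)=\cH_n^F(x_{E\cup\{e\}})-\cH_n^F(x_E)$. By \eqref{spec}
this converges to $H_\mu(x_e\mid x_{E\cup(G\setminus F)})$. Hence $h_\Sigma(\mu)\geq h^-(\mu)$. If instead we
drop all coordinates outside $Fv$, concavity gives
$h_\Sigma(\mu)\leq\ex\,H_\mu(x_e\mid x_{\past\cap F})$, and we let $F\uparrow G$.

For the first inequality, order $F$ by the labels $U_g$. The chain rule and invariance give
\[
D_F(\mu)=\sum_{g\in F}\ex\,H_\mu\big(x_e\mid x_{\past\cup(G\setminus Fg^{-1})}\big)\leq|F|\,h^-(\mu).
\qedhere
\]
\end{proof}

\begin{corollary}\label{C-formula}
Suppose that for almost every $\past$,
\begin{equation}\label{condtail}
H_\mu\big(x_e\mid x_{\past\cup(G\setminus F)}\big)\uparrow H_\mu(x_e\mid x_\past)\quad\text{as } F\uparrow G .
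\end{equation}
Then $h_\Sigma(\mu)\in\{-\infty,h^+(\mu)\}$ for every sofic approximation $\Sigma$.
\end{corollary}

\begin{proof}
By monotone convergence $h^-(\mu)=h^+(\mu)$, and \eqref{sandwich} applies.
\end{proof}

\begin{example}\label{E-SR}
Let $A=\{0,1\}$, and let all finite marginals of $\mu\in\cM$ be strongly Rayleigh. Such measures have the
stochastic covering property \cite{PP14}. It implies that, after fixing any other coordinates of a finite
marginal, the two conditional laws given $x_e=0$ and $x_e=1$ can be coupled so as to differ in at most one
coordinate besides $e$.

Fix $P\subset G\setminus\{e\}$, and let $\nu$ be the conditional law of $x$ given $x_P$. Almost surely $\nu$
is a weak$^*$ limit of conditionings on finitely many coordinates. The set of pairs of configurations
differing in at most two places is closed. Hence, by compactness, either $x_e$ is $\nu$-almost surely
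constant, or the two laws $\nu(\cdot\mid x_e=i)$ have a coupling supported on this set. In the second case
they agree on $\cT$. In both cases $x_e$ is independent of $\cT$ under $\nu$. Applying \eqref{tail} to $\nu$
and integrating gives \eqref{condtail}. Thus the entropy formula that M\'esz\'aros \cite{Mes20} proved for
determinantal measures holds for every invariant strongly Rayleigh measure satisfying \eqref{standing}.
\end{example}

\section{\textbf{Direct products and free groups}}

A measure $\mu\in\cM$ with trivial tail is mixing. Indeed, if $f_1,f_2$ are local functions and $F\Subset G$,
then $x\mapsto f_2(gx)$ depends only on $x_{G\setminus F}$ for all but finitely many $g$, while
$\ex_\mu[f_1\mid x_{G\setminus F}]\to\int f_1\,d\mu$ in $L^1$ as $F\uparrow G$. In particular, all powers
$\mu^{\times k}$ are ergodic.

Let $\underline h_\Sigma$ denote lower sofic entropy, defined with $\liminf$ in place of $\limsup$. We use
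two results of Austin on his doubly-quenched entropy $h^{\rm dq}_\Sigma$. For a finite-alphabet process,
\begin{equation}\label{austin}
h_\Sigma^{\rm dq}(\mu)=\lim_{k\to\infty}\frac1k\,h_\Sigma(\mu^{\times k}),
\end{equation}
by \cite[Th.~D]{Aus16}. If $h^{\rm dq}_\Sigma(\mu)=h_\Sigma(\mu)$, then sofic entropy is additive for the
product of $\mu$ with any system whose lower and upper sofic entropies agree, by \cite[Cor.~B$'$]{Aus16}.

\begin{theorem}\label{T-add}
Let $\mu\in\cM$ have trivial tail and $h_\Sigma(\mu)\neq-\infty$. Then
\[
h_\Sigma(\mu^{\times k})=k\,h_\Sigma(\mu)\quad\text{for all } k\geq1,\qquad
h^{\rm dq}_\Sigma(\mu)=h_\Sigma(\mu).
\]
Moreover, $h_\Sigma(\mu\times\nu)=h_\Sigma(\mu)+h_\Sigma(\nu)$ for every measure-preserving action of $G$ on a
standard probability space $(Y,\nu)$ with $\underline h_\Sigma(\nu)=h_\Sigma(\nu)$.
\end{theorem}

\begin{proof}
Take the model from Theorem \ref{T-model}. Let $v$ be an independent uniform vertex and $\xi^n=\pi_vX^n$. For
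$W,F\Subset G$ we have $H(\xi^n_W\mid v)\geq\cH_n^F(x_W)$. So \eqref{spec} gives
\[
\limsup_{n\to\infty}I(\xi^n_W;v)\leq H_\mu(x_W)-H_\mu(x_W\mid x_{G\setminus F}).
\]
The right side tends to zero as $F\uparrow G$, by \eqref{tail}. Pinsker's inequality now shows that
\begin{equation}\label{lw}
\frac1{|V_n|}\sum_{v\in V_n}\big\|\operatorname{law}\big((\pi_vX^n)_W\big)-\mu_W\big\|\to0
\qquad\text{for every } W\Subset G .
\end{equation}

Let $\mathbf X^n\in(A^k)^{V_n}$ consist of $k$ independent copies of $X^n$. By \eqref{lw}, the mean of
$\Emp(\mathbf X^n)$ converges to $\mu^{\times k}$. Every subsequential limit in law of $\Emp(\mathbf X^n)$ is
therefore a random invariant measure with mean $\mu^{\times k}$. Since $\mu^{\times k}$ is ergodic, this random
measure equals $\mu^{\times k}$ almost surely. Thus $(\mathbf X^n)$ is a model of $\mu^{\times k}$, and Lemma
\ref{L-basic}(i) gives $h_\Sigma(\mu^{\times k})\geq k\,h_\Sigma(\mu)$. The reverse inequality holds because
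the components of a microstate for $\mu^{\times k}$ are microstates for $\mu$. The other assertions follow
from \eqref{austin} and the result quoted after it.
\end{proof}

For free groups the sofic approximation can be adapted to the process, which removes assumption
\eqref{standing}. The Rokhlin entropy $h^{\rm Rok}$ of an ergodic action is the infimum of the Shannon
entropies of its countable generating partitions. It is at least the sofic entropy for every sofic
approximation \cite{Bow10,AS21}. Seward \cite{Sew20} proved that a free ergodic action of a countably infinite
group with positive Rokhlin entropy factors onto every Bernoulli shift whose base entropy does not exceed it.

\begin{theorem}\label{T-free}
Let $G$ be a non-trivial free group of finite rank, and let $\mu\in\cM$ be ergodic.
\begin{enumerate}
\item[(i)]
We have $h^{\rm Rok}(\mu)\geq h^-(\mu)\geq H_\mu(x_e\mid x_{G\setminus\{e\}})$, and every factor that is not
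contained in $\cT$ modulo $\mu$ has positive Rokhlin entropy.
\item[(ii)]
If $\mu$ has trivial tail, then every non-trivial factor of $(A^G,\mu)$ factors onto a non-trivial Bernoulli
shift.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Over such a group the finitely supported invariant measures are dense in $\cM$, see \cite{Bow03}. Take
such measures $\mu_n\to\mu$ with rational weights. Let $U_n$ be a disjoint union of copies of the orbits in
the support of $\mu_n$, in the proportions given by $\mu_n$, and colour each $x\in U_n$ by $x_e$. This
colouring has empirical measure $\mu_n$.

Let $(G_n)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. The
diagonal actions on $V_n=U_n\times G/G_n$ form a sofic approximation $\Sigma$. The lifted colourings still
have empirical measure $\mu_n$, so $h_\Sigma(\mu)\neq-\infty$. Now apply Corollary \ref{C-KP} and Theorem
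\ref{T-RS}.

\smallskip
(ii) A non-trivial factor $(Y,\nu)$ is mixing, and it has positive Rokhlin entropy by (i). By Seward's
theorem it remains to check that it is free. Suppose that some $g\neq e$ fixes every point of a set $B$ of
positive measure. Since $g$ has infinite order, every measurable $B'\subset B$ satisfies
\[
\nu(B')=\nu(B'\cap g^mB')\to\nu(B')^2\quad\text{as } m\to\infty .
\]
Hence $\nu(B)=1$ and $\nu$ takes only the values $0$ and $1$, which contradicts non-triviality.
\end{proof}

\end{document}
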